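\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\half}{\tfrac12}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[$(\chi,b)$-factors without the Siegel--Weil formula]
{Periods and $(\chi,b)$-factors for Unitary Groups without the Siegel--Weil Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

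\begin{abstract}
Jiang and Wu proved that a maximal factor $(\chi,b)$ in the global Arthur parameter of a cuspidal representation of a unitary group forces a theta-twisted period to be non-zero. We give a short proof, which also specifies the dimension of the subspace defining the period. It consists of two inductions, each driven by the fact that a non-constant automorphic function on $\SL_2$ has a non-trivial Fourier coefficient. The Siegel--Weil formula, the structure of degenerate principal series and the theory of first occurrences are not used.
\end{abstract}
\maketitle

\section{Introduction}

Fix a quadratic extension $E/F$ of number fields and a skew-Hermitian space $X$ of dimension $m\ge1$ over $E$, with isometry group $G(X)$. The endoscopic classification (\cite{Ar}, \cite{Mok}, \cite{KMSW}) assigns a global Arthur parameter $\psi_\sigma=\boxplus_i(\tau_i,b_i)$ to an irreducible cuspidal automorphic representation $\sigma$ of $G(X)$. Extending work of Ginzburg, Jiang and Soudry on orthogonal groups (\cite{GJS}), Jiang and Wu showed in \cite[Theorem 5.4]{JW} that a factor $(\chi,b)$ of $\psi_\sigma$, with $\chi$ a character and $b$ maximal, produces a non-zero period
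\[
\int_{[G(Z)]}f(g)\theta(g)\,dg,\qquad f\in\sigma\otimes\chi^{-1}.
\]
Here $\theta$ is a theta series attached to an anisotropic Hermitian space $Y_0$, and $Z\subset X$ is a non-degenerate subspace with $2\dim Z\ge m+b+\dim Y_0$.

Their proof first passes from a pole of $L^S(s,\sigma\times\chi)$ to a non-zero theta lift. Following M\oe glin (\cite{Moe}), the pole is transferred to a Siegel Eisenstein series on a large group. The residue is shown to be square-integrable and is decomposed using the submodule structure of the degenerate principal series at every place. The incoherent constituents are excluded, and the others are identified by Ichino's regularised Siegel--Weil formula (\cite{Ic}). One can shorten this by using the ordinary doubling method and the Rallis inner product formula (see \cite{KR}, \cite{GQT}, \cite{Ya}, \cite{BMM}), but every proof known to us rests on the regularised Siegel--Weil formula. To pass from the theta lift to the period, \cite{JW} uses the cuspidality of the first occurrence and Li's theorem that cusp forms are non-singular (\cite{Li2}).

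We use none of these results. Let $\cE(s)$ be a Siegel Eisenstein series on $\mathrm U(n,n)$ and $\mu$ any rapidly decreasing measure. We show that if $\int\cE(s)\,d\mu$ has a pole at $s_0$, with $0<s_0<n/2$, then $\int\cE_1(s)\,\theta\,d\mu$ has a pole at $s_0+\half$. Here $\cE_1$ is another Siegel Eisenstein series and $\theta$ is a theta series attached to a Hermitian \emph{line}. Since $\theta\mu$ is again rapidly decreasing, the step can be repeated until the pole reaches $n/2$, where the residue is a character. The orthogonal sum of the lines collected on the way is the space to which $\sigma\otimes\chi^{-1}$ lifts. A second induction removes the hyperbolic planes from this space, each at the cost of one dimension of $X$. Apart from the basic theory of automorphic forms, Eisenstein series and the Weil representation, the only input is the doubling integral for the $L$-function.

Several ideas are borrowed. The description of Fourier--Jacobi coefficients of Siegel Eisenstein series in \eqref{eq:FJ}, and the expansion behind Lemma~\ref{lem:expand}, are due to Ikeda (\cite{Ik1}). Such coefficients were used to prove Siegel--Weil identities in \cite{Ik2} and \cite{Ic}, which are the closest earlier works in method. Playing growth against the vanishing of Fourier coefficients is familiar from the theory of singular forms (\cite{Ho}). The unfolding in Proposition~\ref{prop:period} is that of \cite{GJS} and \cite{JW}, done one vector at a time. What we believe to be new is the induction on the pair $(\mu,s_0)$, which makes it unnecessary to identify the residual representations.

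In \cite{JW} the maximality of $b$ is declared equivalent to the condition that $s=\frac{b+1}2$ is the rightmost pole of $L^S(s,\sigma\times\chi)$ and is simple, and it is used only in that form. In Wu's later account \cite[Proposition 2.8]{Wu2} it means that $b\ge b_i$ for all $i$. We prove the theorem under either hypothesis. If $b$ is only assumed maximal among the factors $(\chi,*)$, the statement is false, as we show in Subsection~\ref{sec:example}.

Section~\ref{sec:eis} contains the step that moves a pole (Proposition~\ref{prop:step}). Section~\ref{sec:theta} deduces the non-vanishing of theta lifts. Section~\ref{sec:period} treats periods and proves the main theorem (Theorem~\ref{thm:main}), including the case $b=0$ of \cite[Theorem 5.5]{JW}. The results of \cite{JW} on non-Siegel Eisenstein series and on the vanishing of periods are neither needed nor reproved.

\section{Poles of Siegel Eisenstein Series}\label{sec:eis}

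\subsection{Notation and preliminaries}

Let $\A$ and $\A_E$ be the adele rings of $F$ and $E$, let $\varepsilon$ be the quadratic character of $E/F$, and fix a non-trivial character $\psi$ of $F\bs\A$. The symbol $|\cdot|$ on ideles always means the norm of $\A_E^\times$. We embed $\R_{>0}$ in $\A^\times$ diagonally at the archimedean places. Throughout, $\chi$ is a character of $E^\times\bs\A_E^\times$ with $\chi|_{\A^\times}=\varepsilon^{\epsilon_\chi}$, $\epsilon_\chi\in\{0,1\}$. We fix one such character $\eta$ with $\epsilon_\eta=1$. If $\epsilon_\chi=0$, then $\nu_\chi(t/\bar t)=\chi(t)$ defines an automorphic character of $\mathrm U(1)$. Hermitian and skew-Hermitian spaces are non-degenerate, isometry groups act on the left, and $\cH_r$ is the split space of dimension $2r$.

Write $[G]=G(F)\bs G(\A)$; it has volume $1$ if $G$ is unipotent. For $g\in[G]$, let $\|g\|$ be the infimum of the heights of its representatives. A function is \emph{rapidly decreasing} if it is $O(\|g\|^{-k})$ for all $k$. By reduction theory, this property is preserved by restriction from $[G(V)]$ to $[G(Z)]$ for a non-degenerate $Z\subset V$ (see \cite[Proposition A.1.1]{BP}). A complex measure $\mu$ on $[G]$ is \emph{rapidly decreasing} if $\int\|g\|^k\,d|\mu|<\infty$ for all $k$. We write $\mu(A)=\int A\,d\mu$.

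Let $V$ be skew-Hermitian and $Y$ Hermitian, with $\dim Y\equiv\epsilon_\chi\pmod 2$. The characters $\psi$ and $\chi$ determine a Weil representation of $G(V)(\A)$ attached to $Y\otimes V$. Let $\Theta(V,Y,\chi)$ be the space of its theta series $\theta(g,\phi)$. These are the functions $\theta_{\psi,\chi,\chi_2,V,Y}(g,1,\phi)$ of \cite{JW}, which do not depend on $\chi_2$. The space is stable under right translation, and $|\theta(g,\phi)|\le p(\phi)\|g\|^C$ for a continuous seminorm $p$ on the Schwartz space. We use the following standard properties (\cite{Ku}, \cite{HKS}).
\begin{enumerate}
\item[(T1)] $\Theta(V,0,\chi)$ is spanned by $\nu_\chi\circ\det$. The space $\Theta(V,\cH_r,1)$ consists of the series $\sum_{x\in V^r}\phi(g^{-1}x)$ with $\phi\in\cS(V(\A)^r)$.
\item[(T2)] The products $\theta'\theta''$ with $\theta'\in\Theta(V,Y',\chi')$ and $\theta''\in\Theta(V,Y'',\chi'')$ are the theta series of the pure tensors for $(Y'\perp Y'',\chi'\chi'')$. By density, a rapidly decreasing measure that is non-zero on $\Theta(V,Y'\perp Y'',\chi'\chi'')$ is non-zero on such a product.
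\item[(T3)] For non-degenerate $Z\subset V$, restriction maps $\Theta(V,Y,\chi)$ into $\Theta(Z,Y,\chi)$.
\end{enumerate}

Suppose that $V$ is split and that $e,e'\in V$ are isotropic with $\langle e,e'\rangle=1$. We identify $\SU(Ee\oplus Ee')$ with $\SL_2$ over $F$. Let $N\subset\SL_2$ be the group of transvections $\bn(z):e\mapsto e,\ e'\mapsto e'+ze$. For $a\in F$ put
\[
A_a(x)=\int_{F\bs\A}A(\bn(z)x)\psi(-az)\,dz .
\]

\begin{lemma}\label{lem:SL2}
Let $A$ be a continuous function on $[\SU(V)]$ or $[G(V)]$ with $A_a=0$ for all $a\ne0$. Then $A$ is left $\SU(V)(\A)$-invariant. In particular, a non-constant continuous function $A$ on $[\SL_2]$ has $A_a\neq0$ for some $a\ne0$.
\end{lemma}

\begin{proof}
The function $A=A_0$ is left invariant under each $N(F_v)$ and its rational conjugates. By weak approximation it is invariant under all $\SU(V)(F_v)$-conjugates of $N(F_v)$, and these generate $\SU(V)(F_v)$. Finite products of the local groups are dense in $\SU(V)(\A)$.
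\end{proof}

\subsection{Eisenstein series and their coefficients}

Let $W$ be a split skew-Hermitian space of dimension $2n\ge2$ and $H=G(W)$. Let $P$ be the stabiliser of a Lagrangian $\Lambda$, and $K$ a standard maximal compact subgroup of $H(\A)$. Let $I(s,\chi)$ be the space of smooth functions on $H(\A)$ with
\[
\Phi(pg)=\chi(\det\nolimits_\Lambda p)\,|\det\nolimits_\Lambda p|^{s+n/2}\,\Phi(g),\qquad p\in P(\A).
\]
A family $\Phi_s\in I(s,\chi)$ is a \emph{standard section} if $\Phi_s|_K$ is $K$-finite and independent of $s$. A \emph{section} is a finite linear combination of standard ones with coefficients meromorphic in a right half plane. The series
\[
\cE(g,\Phi_s)=\sum_{\gamma\in P(F)\bs H(F)}\Phi_s(\gamma g)
\]
converges absolutely for $\Re s>n/2$. It continues meromorphically, with moderate growth locally uniformly in $s$ away from the poles, and its Laurent coefficients are automorphic forms (\cite[IV.1]{MW}, \cite{BL}). Hence Laurent expansion commutes with integration against a rapidly decreasing measure $\mu$ on $[H]$.

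Let $\cP(\mu,\chi)$ be the set of $s_0$ with $\Re s_0\ge0$ at which
\[
s^{-1}\mu(\cE(\cdot,\Phi_s))
\]
has a pole for some standard section, or equivalently for some section holomorphic at $s_0$. The factor $s^{-1}$ serves only to include the case $b=0$. Every $s_0\in\cP(\mu,\chi)$ has $\Re s_0\le n/2$.

Now put $W'=W\perp(Ee\oplus Ee')$ and $H'=G(W')$, with standard maximal compact subgroup $K'\supset K$. The subgroups $H$ and $\SL_2$ of $H'$ commute. The stabiliser of $Ee$ has a Levi subgroup consisting of the elements $\bd(t)g$, where $g\in H$ and $\bd(t):e\mapsto te,\ e'\mapsto\bar t^{-1}e'$. Its unipotent radical $U$ is a Heisenberg group with centre $N$ and $U/N\cong W$. Let $P'$ be the stabiliser of $\Lambda\oplus Ee'$, and let $U_\Lambda=U\cap P'\cong\Lambda$. Define $I'(s,\chi)$ and $\cE'$ on $H'$ by means of $P'$. We shift the variable: \emph{a section $\Phi'_s$ on $H'$ always takes values in $I'(s+\half,\chi)$.}

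For $a\in F^\times$, let $\omega_a$ be the Schr\"odinger--Weil representation of $U(\A)H(\A)$ on $\cS((W/\Lambda)(\A))$, with central character $\bn(z)\mapsto\psi(az)$ and splitting character $\eta$. Its theta series $\theta(x,\phi)$ restrict on $H(\A)$ to elements of $\Theta(W,Y_a,\eta)$, for a Hermitian line $Y_a$. They satisfy
\begin{equation}\label{eq:theta}
\begin{gathered}
\int_{[U_\Lambda]}\theta(ux,\phi)\,du=\omega_a(x)\phi(0),\\
\omega_a(p)\phi(0)=\eta(\det\nolimits_\Lambda p)|\det\nolimits_\Lambda p|^{1/2}\phi(0)\qquad(p\in P(\A)).
\end{gathered}
\end{equation}
For a function $A$ on $[H']$, let $A_U$ be its constant term along $U$. For $g\in H(\A)$ put
\begin{align*}
J_\phi A(g)&=\int_{[U]}A(ug)\overline{\theta(ug,\phi)}\,du,\\
M\Phi'_s(g)&=\int_{U_\Lambda(\A)\bs U(\A)}\Phi'_s(ug)\,du,\\
M_\phi\Phi'_s(g)&=\int_{U_\Lambda(\A)\bs U(\A)}\Phi'_s(ug)\,\overline{\omega_a(ug)\phi(0)}\,du .
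\end{align*}

\begin{lemma}\label{lem:unfold}
Let $w\in\SL_2(F)$ interchange $Ee$ and $Ee'$. For $\Re s$ large we have $M\Phi'_s\in I(s,\chi)$, $M_\phi\Phi'_s\in I(s+\half,\chi\eta^{-1})$, and
\begin{align}
\cE'_U(\bd(t)g,\Phi'_s)&=\chi(t)|t|^{\frac n2+1+s}\,\cE(g,\Phi'_s(w\,\cdot))
+\chi(t)|t|^{\frac n2-s}\,\cE(g,M\Phi'_s),\label{eq:CT}\\
J_\phi\cE'(g,\Phi'_s)&=\cE(g,M_\phi\Phi'_s).\label{eq:FJ}
\end{align}
The integral $M_\phi\Phi'_s$ converges and is holomorphic at all points of $\Re s>-\half$ where $\Phi'_s$ is holomorphic. The same holds for right translates of $\Phi'_s$.
\end{lemma}

\begin{proof}
On $U_\Lambda\bs U$, conjugation by $p\in P$ has modulus $|\det_\Lambda p|^{-1}$ and conjugation by $\bd(t)$ has modulus $|t|^{n+1}$. With \eqref{eq:theta}, this gives the transformation laws and the powers of $|t|$.

The group $U(F)H(F)$ has two orbits on the Lagrangians of $W'$, according as they contain $e$ or not. Therefore
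\[
\cE'(x,\Phi'_s)=\sum_{\gamma\in P(F)\bs H(F)}\Big(\Phi'_s(w\gamma x)+\sum_{u\in U_\Lambda(F)\bs U(F)}\Phi'_s(u\gamma x)\Big).
\]
The first term is left $U(\A)$-invariant, and integration over $[U]$ gives \eqref{eq:CT}. In the integral against $\bar\theta$ the first term drops out because $a\ne0$, and the second unfolds to \eqref{eq:FJ} by \eqref{eq:theta}.

For convergence, integrate first over $N(\A)$. The integral $\int_\A|\Phi'_s(\bn(z)y)|\,dz$ is an intertwining integral for $\SL_2$. It converges for $\Re s>-n/2$ and is bounded by a power of the height of $y$, locally uniformly in $s$. What remains is an integral over $(W/\Lambda)(\A)$ against a Schwartz function.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\Re s_0\ge0$ and let $\Phi_s\in I(s,\chi)$ be a standard section. There is a section $\Phi'_s$ on $\Re s>-\half$, holomorphic at $s_0$, with $M\Phi'_s=s^{-1}\Phi_s$ for $\Re s$ large.
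\end{lemma}

\begin{proof}
Choose a finite set $T$ of places, containing the archimedean ones, outside which all data are unramified. The operator $M$ is a standard intertwining integral. Its local factors converge absolutely for $\Re s>-\half$. By the Gindikin--Karpelevich formula, on the spherical vector outside $T$ it gives the scalar
\[
c(s)=\frac{\zeta_E^T(2s+1)}{\zeta_E^T(2s+n+1)}\cdot\frac{L^T(2s+n+1,\varepsilon^{\epsilon_\chi})}{L^T(2s+n+2,\varepsilon^{\epsilon_\chi})}.
\]
Since $s\,c(s)$ is holomorphic and non-zero at $s_0$, it suffices to solve $M_T(s)\Phi'_{T,s}=\Phi_{T,s}$ over $F_T=\prod_{v\in T}F_v$.

The open orbit $PU_\Lambda\bs HU$ in $P'\bs H'$ fibres over $P\bs H$, and $M_T(s_0)$ is integration along the fibres. So it maps the smooth vectors compactly supported in that orbit onto all smooth vectors. It is continuous, so the $K'_T$-finite vectors have dense image. This image is $K_T$-stable and the $K_T$-isotypic components of the target are finite-dimensional, so it contains all of them.

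Let $D$ be a finite sum of isotypic components containing $\Phi_{T,s}|_{K_T}$. Choose standard sections on $H'$, of the $K_T$-types occurring in $D$, whose images at $s_0$ form a basis of $D$. Their images lie in $D$ for every $s$ and vary holomorphically. Cramer's rule gives the required linear combination.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $A$ be a smooth function of uniform moderate growth on $[H']$, let $\mu$ be a rapidly decreasing measure on $[H]$, and let $a\ne0$. If $\mu(A_a)\ne0$, then $\mu(\theta(\cdot,\phi)\,J_\phi A)\ne0$ for some $K$-finite vector $\phi$ of $\omega_a$.
\end{lemma}

\begin{proof}
Let $\Omega\subset U(\A_{\mathrm{fin}})$ be a compact open subgroup fixing $A$. Put $\Delta=-\sum_j D_j^2$, where the $D_j$ form an orthonormal basis of $W\otimes_{\mathbb Q}\R\subset\operatorname{Lie}U_\infty$ for a $K_\infty$-invariant inner product. Then $\omega_a(\Delta)$ is a harmonic oscillator commuting with $K_\infty$. Hence the $\Omega$-fixed part of $L^2((W/\Lambda)(\A))$ has an orthonormal basis of $K$-finite Hermite functions $\phi_i$. Their eigenvalues $\lambda_i>0$ satisfy $\sum_i\lambda_i^{-k}<\infty$ for large $k$, and each Schwartz seminorm of $\phi_i$ is bounded by a polynomial in $\lambda_i$.

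For fixed $g$, the map $\phi\mapsto\theta(\cdot\,g,\phi)$ extends to a unitary isomorphism onto the part of $L^2([U])$ with central character $\psi(a\,\cdot)$ (\cite{We}, \cite[\S1]{Ik1}). So, in $L^2([U])$,
\[
A_a(ug)=\sum_i\theta(ug,\phi_i)\,J_{\phi_i}A(g).
\]
We have $\theta(ug,\phi_i)\ll\lambda_i^C\|g\|^C$. By integration by parts and Cauchy--Schwarz, $\lambda_i^kJ_{\phi_i}A(g)=J_{\phi_i}(\Delta^kA)(g)\ll_k\|g\|^C$ for every $k$. Thus the series converges uniformly in $u$ and is dominated by a multiple of $\|g\|^{2C}$. Put $u=1$ and integrate term by term.
\end{proof}

\subsection{Moving a pole to the right}

\begin{prop}\label{prop:step}
Let $\mu$ be a rapidly decreasing measure on $[H]$ and $s_0\in\cP(\mu,\chi)$.
\begin{enumerate}
\item If $\Re s_0<n/2$, there are a Hermitian line $Y$ and $\theta\in\Theta(W,Y,\eta)$ such that $s_0+\half\in\cP(\theta\mu,\chi\eta^{-1})$.
\item If $\Re s_0=n/2$, then $s_0=n/2$, $\epsilon_\chi=0$ and $\mu(\nu_\chi\circ\det)\ne0$.
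\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:lift} to a standard section that gives the pole, and multiply by a non-negative power of $s-s_0$. We obtain a section $\Phi'_s$, holomorphic at $s_0$, such that $\mu(\cE(\cdot,M\Phi'_s))$ has a simple pole at $s_0$, say with residue $\kappa\ne0$. Let $A$ be the coefficient of $(s-s_0)^{-1}$ in $\cE'(\cdot,\Phi'_s)$. By \eqref{eq:CT} there is a polynomial $R$ such that, for $t\in\A_E^\times$,
\begin{equation}\label{eq:growth}
\int A_U(\bd(t)g)\,d\mu(g)=\chi(t)\Big(|t|^{\frac n2+1+s_0}R(\log|t|)+\kappa\,|t|^{\frac n2-s_0}\Big).
\end{equation}
Write $A^y=A(\cdot\,y)$ for $y\in H'(\A)$.

(1) Consider the continuous function
\[
\cF(h)=\int A(gh)\,d\mu(g),\qquad h\in[\SL_2].
\]
For real $t\ge1$ we have $(A-A_U)(\bd(t)g)\ll\|g\|^{C}$, uniformly in $t$. Indeed, take $g$ in a Siegel set of $H$. If $t$ is at most a fixed large power of $\|g\|$, the bound follows from moderate growth. Otherwise $\bd(t)g$ lies in a Siegel set of $H'$, and the simple root occurring in $U$ is at least a positive power of $t$ there. The bound then follows from the approximation of $A$ by its constant term (\cite[Lemma I.2.10]{MW}).

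So $\cF(\bd(t))$ differs from \eqref{eq:growth} by $O(1)$. As $0\le\Re s_0<n/2$ and $\kappa\ne0$, the expression \eqref{eq:growth} is unbounded for $t\to\infty$. Thus $\cF$ is not constant. Lemma~\ref{lem:SL2} gives $a\ne0$ and $h\in\SL_2(\A)$ with $\mu((A^h)_a)=\cF_a(h)\ne0$. Lemma~\ref{lem:expand} gives a $K$-finite $\phi$ with $\mu(\theta\,J_\phi A^h)\ne0$, where $\theta=\theta(\cdot,\phi)\in\Theta(W,Y_a,\eta)$.

Put $\Psi_{s+1/2}=M_\phi(\Phi'_s(\cdot\,h))$. Since $h$ commutes with $K$, only finitely many $K$-types occur in this family. By Lemma~\ref{lem:unfold} it is therefore a section for the character $\chi\eta^{-1}$, holomorphic at $s_0+\half$. By \eqref{eq:FJ}, the residue of $(\theta\mu)(\cE(\cdot,\Psi_s))$ at $s_0+\half$ is $\mu(\theta\,J_\phi A^h)\ne0$.

(2) Now $\Re s_0+\half>n/2$. So for every right translate of $\Phi'_s$, the series on the right of \eqref{eq:FJ} converges and is holomorphic near $s_0$. Hence $J_\phi A^y=0$ for all $a\neq0$, $\phi$ and $y$. Lemma~\ref{lem:expand}, applied to the point mass at $1$, gives $A_a(y)=0$ for $a\ne0$. By Lemma~\ref{lem:SL2}, $A=\alpha\circ\det$ for a continuous function $\alpha$ on the compact group $[\mathrm U(1)]$. In particular $A_U=A$ is bounded, so $R=0$, and \eqref{eq:growth} reads
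\[
\int\alpha(t\bar t^{-1}\det g)\,d\mu(g)=\kappa\,\chi(t)|t|^{\frac n2-s_0}.
\]
The left side is constant for $t\in\A^\times$, so $s_0=n/2$ and $\epsilon_\chi=0$. By Hilbert's Theorem 90, $\int\alpha(z\det g)\,d\mu(g)=\kappa\,\nu_\chi(z)$ for all $z\in[\mathrm U(1)]$. Integrating against $\nu_\chi^{-1}(z)$, we find that a multiple of $\mu(\nu_\chi\circ\det)$ equals $\kappa$.
\end{proof}

\section{Occurrence in Theta Correspondences}\label{sec:theta}

\begin{thm}\label{thm:measure}
Let $\mu$ be a rapidly decreasing measure on $[H]$ and $s_0\in\cP(\mu,\chi)$. Then $\ell=n-2s_0$ is a non-negative integer congruent to $\epsilon_\chi$ modulo $2$, and $\mu$ is non-zero on $\Theta(W,Y,\chi)$ for some Hermitian space $Y$ of dimension $\ell$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:step}(1) as long as possible. Each step adds $\half$ to the pole, whose real part cannot exceed $n/2$. So after some number $\ell\ge0$ of steps we are in case (2), with the pole $s_0+\ell/2$, the character $\chi\eta^{-\ell}$ and a measure $\theta_1\cdots\theta_\ell\,\mu$, where $\theta_i\in\Theta(W,Y_i,\eta)$ for Hermitian lines $Y_i$. Hence $s_0+\ell/2=n/2$, $\ell\equiv\epsilon_\chi\pmod 2$, and
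\[
\mu\big(\theta_1\cdots\theta_\ell\cdot(\nu_{\chi\eta^{-\ell}}\circ\det)\big)\ne0 .
\]
By (T1) and (T2) the integrand lies in $\Theta(W,Y_1\perp\dots\perp Y_\ell,\chi)$.
\end{proof}

Let $\sigma$ be an irreducible cuspidal automorphic representation of $G(X)(\A)$, and put $\pi=\sigma\otimes(\chi^{-1}\circ\det)$, abbreviated $\sigma\otimes\chi^{-1}$. Let $S$ be a finite set of places containing the archimedean and dyadic ones, outside which all data are unramified. We normalise the $L$-function so that a factor $(\chi,b)$ of $\psi_\sigma$ contributes shifts of $\zeta_E^S$:
\[
L^S(s,\sigma\times\chi)=L^S(s,\BC(\sigma)\otimes\chi^{-1})=L^S(s,\BC(\pi)\otimes\chi).
\]
Here $\BC$ is the standard base change of the unramified components.

We recall the doubling integral. Take $n=m$ and $W=X\perp X^-$, where $X^-$ is $X$ with its form negated, and let $\Lambda$ be the diagonal. Cusp forms $f_1,f_2\in\pi$ define a rapidly decreasing measure on $[H]$ by
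\begin{equation}\label{eq:mu}
\mu(A)=\int_{[G(X)]\times[G(X)]}A(g_1,g_2)\,f_1(g_1)\overline{f_2(g_2)}\,\chi^{-1}(\det g_2)\,dg_1\,dg_2 .
\end{equation}
For factorisable data that are unramified outside $S$, one has (\cite{PSR}, \cite[Theorem 3.1]{Li1})
\begin{equation}\label{eq:doubling}
\mu(\cE(\cdot,\Phi_s))=\frac{L^S(s+\half,\sigma\times\chi)}{\prod_{j=1}^mL^S(2s+j,\varepsilon^{m-j+\epsilon_\chi})}\prod_{v\in S}Z_v(s).
\end{equation}
The local zeta integrals $Z_v$ are meromorphic. Given $s_0\ge0$, the local vectors and standard sections can be chosen so that no $Z_v$ has a zero at $s_0$ (\cite{LR}, \cite[Theorem 5.2]{Ya}). This local fact is all that we use from those two papers.

\begin{thm}\label{thm:lift}
Let $b\ge0$ be an integer. If $b\ge1$, assume that $L^S(s,\sigma\times\chi)$ has a pole at $s=\frac{b+1}2$. If $b=0$, assume that it has no zero at $s=\half$ and that $m-\epsilon_\chi$ is even. Then there are a Hermitian space $Y$ of dimension $m-b\equiv\epsilon_\chi\pmod2$, a form $f\in\sigma\otimes\chi^{-1}$ and $\theta\in\Theta(X,Y,\chi)$ with
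\[
\int_{[G(X)]}f(g)\theta(g)\,dg\ne0 .
\]
\end{thm}

\begin{proof}
In both cases the denominator in \eqref{eq:doubling} is holomorphic at $s=b/2$. So $b/2\in\cP(\mu,\chi)$ for suitable $f_1,f_2$. Theorem~\ref{thm:measure} gives $Y$ of dimension $m-b$ and $\tilde\theta\in\Theta(W,Y,\chi)$ with $\mu(\tilde\theta)\ne0$. For some $g_2$, the integral over $g_1$ in \eqref{eq:mu} is then non-zero. By (T3) we may take $f=f_1$ and $\theta=\tilde\theta(\cdot,g_2)$.
\end{proof}

Thus $\sigma\otimes\chi^{-1}$ has a non-zero theta lift to $G(Y)$. This is the bound on the lowest occurrence in \cite[Theorem 3.3(1)]{JW}.

\section{Periods and $(\chi,b)$-factors}\label{sec:period}

\subsection{Periods from hyperbolic planes}

\begin{prop}\label{prop:period}
Let $V$ be a skew-Hermitian space, $0\le r\le\dim V$, and $\varphi$ a continuous rapidly decreasing function on $[G(V)]$. Assume that $\int_{[G(V)]}\varphi\,\theta\ne0$ for some $\theta\in\Theta(V,\cH_r,1)$. Then there are a non-degenerate subspace $Z\subset V$ of codimension $r$ and $g_0\in G(V)(\A)$ such that
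\[
\int_{[G(Z)]}\varphi(gg_0)\,dg\ne0 .
\]
\end{prop}

\begin{proof}
The case $r=0$ is trivial. Let $r=1$ and write $\theta(g)=\sum_{x\in V}\phi(g^{-1}x)$. Choose $\delta\in E^\times$ with $\bar\delta=-\delta$. Then $q(x)=\delta\langle x,x\rangle$ is a quadratic form over $F$ in an even number of variables. Its Weil representation $\omega$ of $\SL_2(\A)$ on $\cS(V(\A))$ commutes with $G(V)(\A)$, and
\[
\cF(h)=\int_{[G(V)]}\varphi(g)\sum_{x\in V}(\omega(h)\phi)(g^{-1}x)\,dg
\]
is a continuous function on $[\SL_2]$ with $\cF(1)\ne0$. For real $t\ge1$ we have $\omega(\bd(t))\phi(x)=|t|^{\dim V/2}\phi(tx)$, and $\sum_{x\ne0}|\phi(tg^{-1}x)|\ll_k|t|^{-k}\|g\|^{C_k}$ for every $k$. Therefore
\[
\cF(\bd(t))=|t|^{\dim V/2}\,\phi(0)\int_{[G(V)]}\varphi(g)\,dg+o(1)\qquad(t\to\infty).
\]
This tends to $0$ or to $\infty$, so $\cF$ is not constant. By Lemma~\ref{lem:SL2} there are $a\ne0$ and $h$ such that, with $\phi'=\omega(h)\phi$,
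\[
0\ne\cF_a(h)=\int_{[G(V)]}\varphi(g)\sum_{q(x)=a}\phi'(g^{-1}x)\,dg .
\]
By Witt's theorem, the vectors with $q(x)=a$ form one $G(V)(F)$-orbit. Let $x_0$ be one of them. Its stabiliser is $G(Z)$, where $Z=x_0^\perp$ is non-degenerate. Unfolding gives
\[
\cF_a(h)=\int_{G(Z)(\A)\bs G(V)(\A)}\phi'(g_0^{-1}x_0)\int_{[G(Z)]}\varphi(gg_0)\,dg\,dg_0 ,
\]
so the inner integral is non-zero for some $g_0$.

For $r>1$, by (T2) we may assume that $\theta=\theta'\theta''$ with $\theta'\in\Theta(V,\cH_{r-1},1)$ and $\theta''\in\Theta(V,\cH_1,1)$. The case $r=1$, applied to $\varphi\theta'$, gives a non-degenerate hyperplane $V_1$ and an element $g_1$ with $\int_{[G(V_1)]}\varphi(gg_1)\theta'(gg_1)\,dg\ne0$. By (T3), the induction hypothesis applies to the function $\varphi(\cdot\,g_1)$ on $[G(V_1)]$.
\end{proof}

\subsection{The main theorem}

The following contains Theorems 5.4 and 5.5 of \cite{JW}, where $\dim Z$ is only asserted to lie between $\half(m+b+\dim Y_0)$ and $m$.

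\begin{thm}\label{thm:main}
Let $\sigma$ be an irreducible cuspidal automorphic representation of $G(X)(\A)$, let $m=\dim X$, and let $b$ be an integer. Assume one of the following.
\begin{enumerate}
\item[(a)] $b\ge1$, and $(\chi,b)$ is a simple summand of $\psi_\sigma=\boxplus_i(\tau_i,b_i)$ with $b=\max_ib_i$.
\item[(b)] $b\ge1$, and $L^S(s,\sigma\times\chi)$ has a pole at $s=\frac{b+1}2$.
\item[(c)] $b=0$, $m-\epsilon_\chi$ is even, and $L^S(s,\sigma\times\chi)$ has no zero at $s=\half$.
\end{enumerate}
Then there exist an anisotropic Hermitian space $Y_0$, possibly zero, with $\dim Y_0\le m-b$ and $\dim Y_0\equiv\epsilon_\chi\pmod2$, a non-degenerate subspace $Z\subset X$ with
\[
\dim Z=\frac{m+b+\dim Y_0}2,
\]
a cusp form $f\in\sigma\otimes\chi^{-1}$ and a Bruhat--Schwartz function $\phi$, for which
\[
\int_{[G(Z)]}f(g)\,\theta_{\psi,\chi,\chi_2,X,Y_0}(g,1,\phi)\,dg
\]
is absolutely convergent and non-zero.
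\end{thm}

\begin{proof}
First, (a) implies (b), by the argument of \cite[Proposition 2.8]{Wu2}. Indeed,
\[
L^S(s,\sigma\times\chi)=\prod_i\prod_{j=0}^{b_i-1}L^S\Big(s-\frac{b_i-1}2+j,\ \tau_i\otimes\chi^{-1}\Big).
\]
At $s=\frac{b+1}2$ every argument is at least $1$, so no factor vanishes (\cite{JS1}, \cite{JS2}). The summand $(\chi,b)$ contributes the pole of $\zeta_E^S$ at $1$.

So Theorem~\ref{thm:lift} applies in all three cases, and gives $Y$ and $f$. Write $Y=Y_0\perp\cH_r$ with $Y_0$ anisotropic. Then $\dim Y_0+2r=m-b$. By (T2) there are $\theta_0\in\Theta(X,Y_0,\chi)$ and $\theta\in\Theta(X,\cH_r,1)$ with $\int_{[G(X)]}f\,\theta_0\,\theta\ne0$. Proposition~\ref{prop:period}, applied to $\varphi=f\theta_0$, gives a non-degenerate $Z$ of dimension $m-r=\half(m+b+\dim Y_0)$ and an element $g_0$ with
\[
\int_{[G(Z)]}f(gg_0)\,\theta_0(gg_0)\,dg\ne0 .
\]
Replace $f$ and $\theta_0$ by their translates under $g_0$. The integrand is rapidly decreasing on $[G(Z)]$, so the integral converges absolutely. It is continuous in the smooth vector $f$, so $f$ may be taken finite under a maximal compact subgroup.
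\end{proof}

\subsection{On the maximality of $b$}\label{sec:example}

We show that in (a) it is not enough for $b$ to be maximal among the summands $(\chi,*)$, even if $\dim Z$ may range as in \cite{JW}. Nothing above depends on this subsection.

Let $F$ be totally imaginary and $Y_1$ a Hermitian line. Let $X=X_0\perp\cH_1$, where $X_0$ is a skew-Hermitian plane that is anisotropic at a finite place $v$. The compact group $G(Y_1)(F_v)$ has proper closed image in $[G(Y_1)]$, so there is a character $\xi\ne1$ of $[G(Y_1)]$ with $\xi_v=1$. Lift $\xi$ to the Witt tower of $X_0$, with splitting character $\eta^{-1}$ on the groups of the tower and $1$ on $G(Y_1)$.

The lift to $G(X_0)$ vanishes: by the conservation relation (\cite{SZ}), the trivial character $\xi_v$ first occurs in this tower in dimension $4$. The lift to $G(X)$ is in the stable range, so it is non-zero, and it is cuspidal by the tower property (\cite{Ra}, \cite{Wu1}). Let $\pi\subset\Theta(X,Y_1,\eta^{-1})$ be an irreducible summand. By the unramified correspondence, its parameter is $(\chi^{-1},1)\boxplus(\eta^{-1},3)$, where $\nu_{\chi\eta^{-1}}$ is $\xi$ or $\xi^{-1}$. So $\sigma=\pi\otimes\chi$ has
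\[
\psi_\sigma=(\chi,1)\boxplus(\chi^2\eta^{-1},3),\qquad\chi^2\eta^{-1}\ne\chi .
\]

Suppose that the conclusion of \cite[Theorem 5.4]{JW} held with $b=1$. Anisotropic Hermitian spaces over this $E/F$ have dimension at most $2$, and $\epsilon_\chi=1$. So $Y_0$ is a line and $k=\dim Z\ge3$. By (T2), integration over $[G(Z)]$ is non-zero on some $f\theta_0\in\Theta(X,Y_1\perp Y_0,\chi\eta^{-1})$. Choose a finite split place $v'$ with $\xi_{v'}\ne1$, and vary the Schwartz functions defining $f$ and $\theta_0$ at $v'$. We get a non-zero $G(Z)(F_{v'})$-invariant functional on the local Weil representation for $Y_1\perp Y_0$. As this plane is split at $v'$, that representation is $\cS(X_{v'})\otimes(\xi_{v'}^{\pm1}\circ\det)$, with the linear action on $\cS(X_{v'})$.

Now $G(Z)(F_{v'})=\GL_k(F_{v'})$, and a point of $Z_{v'}$ is a pair consisting of a vector and a covector. Since $k\ge3$, the determinant maps the stabiliser of every point of $X_{v'}$ onto $F_{v'}^\times$. Thus $\xi_{v'}^{\pm1}\circ\det$ is a non-trivial unitary character of every stabiliser, and so differs from its modulus character. No orbit carries an equivariant distribution, and hence neither does $X_{v'}$ (\cite[\S6]{BZ}). This is a contradiction.

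\begin{thebibliography}{KMSW}

\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[BMM]{BMM} N. Bergeron, J. Millson and C. M\oe glin, \emph{The Hodge conjecture and arithmetic quotients of complex balls}, Acta Math. 216 (2016), 1--125.

\bibitem[BL]{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. 37 (2024), 187--234.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys 31:3 (1976), 1--68.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Comparison of local relative characters and the Ichino--Ikeda conjecture for unitary groups}, J. Inst. Math. Jussieu 20 (2021), 1803--1854.

\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014), 739--831.

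\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, \emph{Poles of $L$-functions and theta liftings for orthogonal groups}, J. Inst. Math. Jussieu 8 (2009), 693--741.

\bibitem[HKS]{HKS} M. Harris, S. Kudla and W. J. Sweet, \emph{Theta dichotomy for unitary groups}, J. Amer. Math. Soc. 9 (1996), 941--1004.

\bibitem[Ho]{Ho} R. Howe, \emph{Automorphic forms of low rank}, in Lecture Notes in Math. 880, Springer, 1981, 211--248.

\bibitem[Ic]{Ic} A. Ichino, \emph{A regularized Siegel--Weil formula for unitary groups}, Math. Z. 247 (2004), 241--277.

\bibitem[Ik1]{Ik1} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34 (1994), 615--636.

\bibitem[Ik2]{Ik2} T. Ikeda, \emph{On the residue of the Eisenstein series and the Siegel--Weil formula}, Compositio Math. 103 (1996), 183--218.

\bibitem[JS1]{JS1} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976), 1--16.

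\bibitem[JS2]{JS2} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981), 499--558.

\bibitem[JW]{JW} D. Jiang and C. Wu, \emph{On $(\chi,b)$-factors of cuspidal automorphic representations of unitary groups I}, J. Number Theory 161 (2016), 88--118; arXiv:1409.0767.

\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[Ku]{Ku} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994), 361--401.

\bibitem[KR]{KR} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994), 1--80.

\bibitem[LR]{LR} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 309--359.

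\bibitem[Li1]{Li1} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. 428 (1992), 177--217.

\bibitem[Li2]{Li2} J.-S. Li, \emph{Nonexistence of singular cusp forms}, Compositio Math. 83 (1992), 43--51.

\bibitem[M\oe]{Moe} C. M\oe glin, \emph{Non nullit\'e de certains rel\`evements par s\'eries th\^eta}, J. Lie Theory 7 (1997), 201--229.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015), no. 1108.

\bibitem[PSR]{PSR} I. Piatetski-Shapiro and S. Rallis, \emph{$L$-functions for the classical groups}, Part A of Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[Ra]{Ra} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. 51 (1984), 333--399.

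\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015), 939--983.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\bibitem[Wu1]{Wu1} C. Wu, \emph{Irreducibility of theta lifting for unitary groups}, J. Number Theory 133 (2013), 3296--3318.

\bibitem[Wu2]{Wu2} C. Wu, \emph{Theta correspondence and simple factors in global Arthur parameters}, arXiv:2208.06566.

\bibitem[Ya]{Ya} S. Yamana, \emph{$L$-functions and theta correspondence for classical groups}, Invent. Math. 196 (2014), 651--732.

\end{thebibliography}
\end{document}
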